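\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Serre's Conjecture over Imaginary Quadratic Fields for $\SL_2(\F_3)$ and $\GL_2(\F_4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

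\begin{document}
\maketitle

\begin{abstract}
We show that every absolutely irreducible Galois representation of an imaginary quadratic field with values in $\SL_2(\F_3)$ or $\GL_2(\F_4)$ comes from a Bianchi cusp form of weight two. We also treat further mod $3$ representations of non-cyclotomic determinant, and give a version for CM fields.
\end{abstract}

\section{Statement of the theorem}

Let $K$ be an imaginary quadratic field and $\rb: G_K \to \GL_2(\overline{\F}_p)$ a continuous irreducible representation. The weak form of Serre's conjecture over $K$ (see [F]) predicts that $\rb$ is attached to a Hecke eigenclass in the mod $p$ cohomology of a congruence subgroup of $\GL_2(\cO_K)$.

We work with a stronger property. Over a CM field $L$, call a $p$-adic representation \emph{modular} if its dual is attached to a regular algebraic cuspidal automorphic representation of $\GL_2$ over $L$ of weight $0$ (classically, of weight two). Call $\rb$ \emph{modular} if it is the reduction of a modular representation. Twisting by characters of finite order preserves both notions, so the second depends only on the projectivization of $\rb$.

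The Langlands--Tunnell theorem does not give the modularity of representations to $\GL_2(\F_3)$ over $K$. The forms it produces are not cohomological, and there is no known way of passing from them to weight two (see the introduction of [AKT]). Our result is the following.

\begin{teo}\label{main}
Let $K$ be any imaginary quadratic field. A continuous absolutely irreducible representation $\rb$ of $G_K$ is modular in each of these cases:
\begin{itemize}
\item[(a)] $\rb$ takes values in $\GL_2(\F_4)$;
\item[(b)] $\rb$ takes values in $\SL_2(\F_3)$;
\item[(c)] $\rb$ takes values in $\GL_2(\F_3)$, its determinant cuts out $K(\sqrt D)$ with $D\in\Q^\times$, and the quaternion algebra $(-2,-D)$ splits over $K(\sqrt3)$.
\end{itemize}
The splitting condition in (c) holds for every $K$ if $D\in\{\pm1,\pm2,\pm3,\pm6\}$, and for every $D$ if $K$ is $\Q(\sqrt{-2})$ or $\Q(\sqrt{-6})$.
\end{teo}

Remarks: The closest earlier results concern representations to $\GL_2(\F_p)$, $p\le5$, with \emph{cyclotomic} determinant, which occur in elliptic curves. Allen, Khare and Thorne [AKT] proved their modularity under local conditions. Caraiani and Newton [CN] went further, and the modularity of all elliptic curves over $K$ is the subject of the preprint [O], which we do not use. For $K\ne\Q(\sqrt{-3})$, no twist of a representation as in (b) is the $3$-torsion of an elliptic curve. On lifting mod $p$ Bianchi eigenclasses to characteristic zero, see also [CD].

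Part (a) is a short consequence of a construction of Shepherd-Barron and Taylor [SBT] and the theorems of [CN]. The new geometry lies in (b) and (c). We show that a Hilbert modular surface for $\Q(\sqrt3)$ is birational, equivariantly for $S_4$ and over $\Q$, to the Weil restriction of a conic. One twist of this surface was parametrized by Bruin, Flynn and Shnidman [BFS]. When $(-2,-D)$ already splits over $K$, one could use instead the $\Q$-curves of degree two of Fern\'andez, Lario and Rio [FLR]; in case (b) this would miss the fields in which $2$ splits. Our passage from projective to linear representations follows Ribet [R]. That inner twists keep the projective mod $3$ image inside $\PGL_2(\F_3)$ was exploited over $\Q$ in [ES] and [D].

\section{The proof}

We begin with the results that we quote. A mod $\ell$ representation of $G_L$ is \emph{decomposed generic} if there is a prime $q\neq\ell$, split completely in $L$, such that at every $v\mid q$ it is unramified and the ratio of the Frobenius eigenvalues is not $q^{\pm1}$. By Chebotarev there are then infinitely many such $q$, so the condition is insensitive to twisting. A potentially semistable representation at $v\mid\ell$ has one of three \emph{types}: potentially crystalline and potentially ordinary, potentially crystalline and not potentially ordinary, or not potentially crystalline. Let $L$ be an imaginary CM field.

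\begin{itemize}
\item[(A)] ([CN], Theorem 6.1.) Suppose $\zeta_5\notin L$ and $\ell\in\{3,5\}$. An elliptic curve $E/L$ is modular if $E[\ell]$ is decomposed generic and absolutely irreducible on $G_{L(\zeta_\ell)}$.

\item[(B)] ([CN], Theorem 5.2, with the local-global compatibility for modular elliptic curves in \S6.1.) Let $\ell$ be odd. Let $\rho:G_L\to\GL_2(\overline\Q_\ell)$ be unramified almost everywhere, of cyclotomic determinant, and potentially semistable above $\ell$ with the labelled Hodge--Tate weights of an elliptic curve. Suppose $\rb$ is decomposed generic and irreducible on $G_{L(\zeta_\ell)}$. If $\ell=5$, suppose that the field cut out by the projectivization of $\rb$ does not contain $\zeta_5$. If $\rb\cong E[\ell]$ for a modular non-CM curve $E/L$ such that $V_\ell E$ and $\rho$ have the same type at every $v\mid\ell$, then $\rho$ is modular.

\item[(C)] ([ACC], Proposition 6.5.13.) If $L'/L$ is a solvable Galois extension of CM fields and $\rho|_{G_{L'}}$ is irreducible and modular, then $\rho$ is modular.

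\item[(D)] ([CHT], Lemma 4.1.2.) There is a totally real solvable Galois extension of $\Q$ with prescribed finite Galois completions at finitely many primes, linearly disjoint from any given number field.

\item[(E)] ([SBT], Theorem 3.4.) Over a number field, every representation to $\SL_2(\F_4)$ is isomorphic to $A[2]$ for some principally polarized abelian surface $A$ with real multiplication by $\Z[\frac{1+\sqrt5}2]$ such that the Galois image on $A[\sqrt5]$ contains $\SL_2(\F_5)$.
\end{itemize}

The first four combine as follows.

\begin{prop}\label{lift}
Let $L$ be an imaginary CM field with $\zeta_5\notin L$, and let $\ell\in\{3,5\}$. Let $A/L$ be an abelian surface with an action, defined over $L$, of the ring of integers of $\Q(\sqrt\ell)$. Assume that $A[\sqrt\ell]$ is decomposed generic and absolutely irreducible on $G_{L(\zeta_\ell)}$, and that its image contains $\SL_2(\F_5)$ if $\ell=5$. Then the two-dimensional representation $\rho=V_\ell A\otimes_{\Q_\ell(\sqrt\ell)}\overline\Q_\ell$ is modular.
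\end{prop}

\begin{proof}
The representation $\rho$ has the determinant and weights required in (B), and $\rb=A[\sqrt\ell]$ has values in $\GL_2(\F_\ell)$. Choose $q$ as in the definition of decomposed generic. By (C) we may replace $L$ by its compositum with a field as in (D), split at $q$ and linearly disjoint from the Galois closure of $L(A[\sqrt\ell],\zeta_{15})$. This preserves the hypotheses. We can thus assume, for each $v\mid\ell$, that $\rb$ is trivial on $G_{L_v}$ and that there are elliptic curves over $L_v$ of all three types with rational $\ell$-torsion.

The twist of $X(\ell)$ classifying elliptic curves with a symplectic isomorphism $E[\ell]\cong\rb$ is isomorphic to $\PP^1_L$ (see [SBT], \S1, and [AKT]). Over $L_v$ it has points of each type, and the type is a locally constant function of the $j$-invariant. Weak approximation gives a non-CM curve $E/L$ with $E[\ell]\cong\rb$ and with the type of $\rho$ at all $v\mid\ell$. It is modular by (A). If $\ell=5$, the largest abelian subextension of the field cut out by the projectivization of $\rb$ is $L(\sqrt5)$. It does not contain $\zeta_5$, because $\zeta_5\notin L$. So (B) applies.
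\end{proof}

\begin{lem}\label{gen}
Let $K$ be quadratic, $\ell$ odd, and $N\supseteq K(\zeta_\ell)$ a finite Galois extension of $\Q$. If $\rb:G_K\to\GL_2(\overline\F_\ell)$ is irreducible on $G_N$, then its restriction to any field between $K$ and $N$ is decomposed generic.
\end{lem}

\begin{proof}
Let $\varphi$ be the projectivization of $\rb$, and $\varphi^c$ its conjugate by an element of $G_\Q\setminus G_K$. By Dickson's classification, $\varphi(G_N)$ and $\varphi^c(G_N)$ have even order. So both projections are non-trivial on a Sylow $2$-subgroup of $(\varphi,\varphi^c)(G_N)$. A group is not a union of two proper subgroups. Hence there is $\sigma\in G_N$ such that $\varphi(\sigma)$ and $\varphi^c(\sigma)$ are both non-trivial of $2$-power order, and so have eigenvalue ratio different from $1$. Any large prime $q$ with Frobenius class that of $\sigma$ splits in $N$, is $1$ modulo $\ell$, and has the required property.
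\end{proof}

Identify $\PGL_2(\F_3)$ with $S_4$, so that the determinant is the sign. Let $S_4$ act on the conic $C: x^2+y^2+z^2=0$ as the rotation group of the cube. For a variety $X/\Q$ with an action of $S_4$ and a homomorphism $\varphi:G_k\to S_4$, write $X_\varphi$ for the twist of $X_k$.

\begin{lem}\label{conic}
If $\varphi$ is the projectivization of $\rb:G_k\to\GL_2(\F_3)$ and $\det\rb$ cuts out $k(\sqrt D)$, then the Brauer class of $C_\varphi$ is $(-2,-D)$.
\end{lem}

\begin{proof}
The conic $C$ belongs to the algebra $B=(-1,-1)_\Q$. Realize $\GL_2(\F_3)$ in $(B\otimes\Q(\sqrt{-2}))^\times$ as the set of elements $u$ and $(1+i)u/\sqrt{-2}$, with $u$ a Hurwitz unit. This lifts the action of $S_4$ on $C$. Then $\rb(\sigma)\cdot{}^\sigma\rb(\tau)\cdot\rb(\sigma\tau)^{-1}$ is $-1$ if $\sigma$ moves $\sqrt{-2}$ and $\tau$ moves $\sqrt D$, and is $1$ otherwise. The class of $C_\varphi$ is therefore $(-1,-1)+(-2,D)$. Since $(2,-1)=0$, this equals $(-2,-D)$.
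\end{proof}

Now put $F=\Q(\sqrt3)$, $\cO=\Z[\sqrt3]$, $\la=(\sqrt3)$ and $\ep=2+\sqrt3$, and write $x\mapsto x'$ for conjugation. The class number is one and $\cO^\times=\pm\ep^\Z$. The unit $\ep$ is totally positive but congruent to $-1$ modulo $\la$. This is what will free the determinant from being cyclotomic.

Consider abelian surfaces $A$ with an action of $\cO$, an $\cO$-linear principal polarization $\theta$, and an ordering $\eta:\PP^1(\F_3)\to\PP(A[\la])$ of the four lines in $A[\la]$. Their coarse moduli space over $\Q$ has two geometric components, distinguished by the Weil pairing on $A[\la]$. The involution $\theta\mapsto\ep\theta$ exchanges them. Let $Y^\circ$ be the quotient by this involution. It is a geometrically connected surface over $\Q$ whose geometric points are the isomorphism classes of the pairs $(A,\eta)$. The group $S_4$ acts on it over $\Q$, through $\eta$.

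The different of $F$ is generated by $2\sqrt3$, which has negative norm. Writing $\HH^-$ for the lower half plane, we therefore have
$$Y^\circ(\C)=\Gamma\backslash(\HH\times\HH^-),\qquad A_z=\C^2/(\cO z+\cO),$$
where $\Gamma$ is the image in $\PGL_2(\cO)$ of the principal congruence subgroup of level $\la$ in $\SL_2(\cO)$. The action of $S_4$ is that of $\widehat\Gamma/\Gamma$, where $\widehat\Gamma\subset\PGL_2(\cO)$ consists of the classes of matrices of determinant $1$ or $\ep$.

\begin{prop}\label{quadric}
The surface $Y^\circ$ is $S_4$-equivariantly birational over $\Q$ to $\Res_{F/\Q}\,C_F$.
\end{prop}

\begin{proof}
Let $Y/\Q$ be the minimal resolution of the Baily--Borel compactification of $Y^\circ$. We use Hirzebruch's method, for which see [G], Chapters II, IV and V.

\emph{Elliptic points.} An elliptic element of $\Gamma$ has a representative $\gamma\equiv1\pmod\la$. It lies in a pro-$3$ group, so it has order $3$. Then $(2\gamma+1)/\sqrt3$ is integral with square $-1$, and so $\gamma$ is the image of $\zeta_3$ under an $\cO$-embedding $\Z[\zeta_{12}]\to M_2(\cO)$. As $\Z[\zeta_{12}]$ has class number one, $\langle\gamma\rangle$ is conjugate in $\GL_2(\cO)$ to $\langle Z^4\rangle$, where $Z=\mat0{-1}1{\sqrt3}$. Conversely $Z^4\equiv1\pmod\la$. The matrix $\mat0110$ inverts $Z$, so the conjugation can be made in $\widehat\Gamma$.

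The elliptic points thus form one $\widehat\Gamma$-orbit, that of the fixed point $z_0\in\HH\times\HH^-$ of $Z$. Its stabilizer $\Z[\zeta_{12}]^\times/\cO^\times$ has order $12$ and meets $\Gamma$ in a group of order $3$. So $Y^\circ$ has $24/4=6$ singular points. The two automorphy factors of $Z$ at $z_0$ are $e^{\pi i/6}$ and $-e^{\pi i/6}$, so $Z$ acts on the tangent space by a scalar. The singularities are therefore resolved by six $(-3)$-curves $E_1,\dots,E_6$, permuted transitively by $S_4$.

\emph{Cusps.} There are four cusps, indexed by $\PP^1(\F_3)$. In the coordinates $w=(z_1/\sqrt3,-z_2/\sqrt3)\in\HH^2$, the stabilizer of $\infty$ in $\Gamma$ consists of the maps $w\mapsto\ep^{2n}w+b$ with $b\in\cO$. Consecutive powers of $\ep$ form bases of $\cO$, and $\ep^{n-1}+\ep^{n+1}=4\ep^n$. So the cusp is resolved by two $(-4)$-curves $T_0,T_1$, belonging to the rays of $1$ and $\ep$, which meet in two points.

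Let $T$ be the sum of the eight cusp curves, and $M$ the rational divisor class of modular forms of weight $(2,2)$. The orbifold Euler number of $Y^\circ$ is $12\cdot2\zeta_F(-1)=4$, so $M^2=8$. Hence
$$K_Y=M-T-\tfrac13\textstyle\sum E_j,\qquad K_Y^2=8-16-2=-10. \eqno(2.1)$$

\emph{Twelve curves.} Put $\widetilde\Delta=\{(\tau,-\tau):\tau\in\HH\}$. For $g\in\GL_2(\cO)$ of determinant $1$ or $\ep$, set
$$g^*=\mat100{-1}g'\mat100{-1},\qquad h=\adj(g^*)\,g,$$
where $\adj$ is the adjugate. Then $g(\tau,-\tau)\in\widetilde\Delta$ if and only if $h\tau=\tau$. We have $\det h=1$ and $h^*=\adj(h)$, so $\tr h\in\Z$. Also $g^*\equiv g\pmod2$, so $h\equiv\det g\pmod 2$ and $\tr h$ is even. Suppose $h$ has a fixed point $\tau\in\HH$. Then $h=\pm1$ or $\tr h=0$.

If $\det g=1$, write $h=1+2m$. Trace zero would give $\det m=1/2$. So $h=\pm1$, and $g$ preserves $\widetilde\Delta$.

If $\det g=\ep$, then $h\equiv\sqrt3\pmod2$, so $\tr h=0$. The matrix $\gamma=(-1+\sqrt3h)/2$ is then integral, of order $3$, congruent to $1$ modulo $\la$, and equal to $\gamma^*$. So $(\tau,-\tau)$ is an elliptic point of $\Gamma$.

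Thus distinct $\widehat\Gamma$-translates of $\widetilde\Delta$ meet only at elliptic points of $\Gamma$. The stabilizer of $\widetilde\Delta$ is given by $\det g=1$ and $g^*=\pm g$. The plus sign gives the matrices $\mat a{b\sqrt3}{c\sqrt3}d$ with $a,b,c,d\in\Z$. These lie in $\Gamma$ and form a conjugate of $\Gamma_0(3)$. The minus sign gives the coset of $\mat0{-1}10\notin\Gamma$. So the closure $\Delta\subset Y$ of the image of $\widetilde\Delta$ is birational to $X_0(3)\cong\PP^1$, and it has twelve translates under $S_4$. By the case $\det g=1$, the only elliptic point of $\Gamma$ on it is the unique elliptic point of $\Gamma_0(3)$.

In disc coordinates at an elliptic point, the translates of $\widetilde\Delta$ through it are distinct lines through the origin. They therefore meet the curve $E_j$ transversally at distinct points.

The two cusps of $X_0(3)$ lie over the distinct cusps $\infty$ and $0$, and are exchanged by $\mat0{-1}10$. So the branches of the twelve curves over $\infty$ are the six images of one branch under $z\mapsto z+n$ and $z\mapsto\ep(z+n)$, for $n=0,1,2$. Write $w=s\cdot1+t\cdot\ep$ in $\cO\otimes\C$. In the chart $(e^{2\pi is},e^{2\pi it})$, the curve $T_0$ is the vanishing locus of the first coordinate, and the first three branches are $t=n/3$. They meet $T_0$ transversally at three distinct points. The other three meet $T_1$ in the same way.

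The twelve curves are therefore smooth and pairwise disjoint. The number $M\cdot\Delta$ is the degree of weight $4$ forms on $\Gamma_0(3)$, which is $4/3$. By (2.1),
$$K_Y\cdot\Delta=\tfrac43-2-\tfrac13=-1,$$
so they are $(-1)$-curves. For $z=(\sqrt3\tau,-\sqrt3\tau)$ we have
$$\cO z+\cO=(\Z+3\tau\Z)\oplus\sqrt3\,(\Z+\tau\Z).$$
Their union is thus the closure of the locus where $A$ is a product of two elliptic curves, with $\sqrt3$ acting through a $3$-isogeny between them and its dual. This locus is stable under $G_\Q$.

\emph{Contraction.} Contract the twelve curves. Each $E_j$ meets two of them, so the $E_j$ become disjoint $(-1)$-curves. The curves $T_0,T_1$ become $(-1)$-curves that meet, so $Y$ is geometrically ruled. Now contract the $E_j$ too. We obtain a smooth projective surface $Q/\Q$ with an action of $S_4$ and $K_Q^2=8$. A ruled surface of irregularity $q\geq 1$ has $K^2\le0$. Hence $Q$ is geometrically a Hirzebruch surface.

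\emph{The Galois action.} By the Kodaira--Spencer isomorphism, the cotangent bundle of the smooth locus $U$ of $Y^\circ$ carries an action of $F$ defined over $\Q$. Its eigenlines $L_1,L_2$ are spanned by $dz_1,dz_2$. They are preserved by $S_4$ and are conjugate over $F$. So the class $\xi$ of $L_1\otimes L_2^{-1}$ in $\Pic(U_{\overline\Q})\otimes\Q$ is $S_4$-invariant, and $G_\Q$ acts on it by the quadratic character $\chi_F$.

We claim that $\xi\neq0$. Otherwise there is a nowhere vanishing Hilbert modular form $f$ of weight $(2n,-2n)$ with $n\ne0$. By the Koecher principle both $f$ and $1/f$ are holomorphic at $\infty$. But invariance under $z\mapsto\ep^2z$ forces the constant term of $f$ to vanish, a contradiction.

It follows that $\chi_F$ occurs in $(\Pic(Y_{\overline\Q})\otimes\Q)^{S_4}$. The contracted curves form two $S_4$-orbits, each stable under $G_\Q$, so they contribute only trivial characters to this space. Hence the two-dimensional space $\Pic(Q_{\overline\Q})\otimes\Q$ is spanned by $K_Q$ and an $S_4$-invariant eigenvector for $\chi_F$. Thus $Q_{\overline\Q}\cong\PP^1\times\PP^1$, the group $S_4$ preserves each ruling, and $G_\Q$ permutes the rulings through $\chi_F$.

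So $Q\cong\Res_{F/\Q}C_1$ equivariantly, where the conic $C_1/F$ is the base of one ruling. The action on $C_1$ is faithful, since the action on $Q$ is. The space of vector fields on $C_1$ is then the rotation representation of $S_4$, which is absolutely irreducible and defined over $\Q$. Its projective plane contains just one invariant conic. The anticanonical embedding therefore identifies $C_1$ with $C_F$, equivariantly.
\end{proof}

\begin{prop}\label{geo}
Let $k$ be a number field, and let $\rb:G_k\to\GL_2(\overline\F_3)$ have projectivization $\varphi:G_k\to\PGL_2(\F_3)$, whose sign cuts out $k(\sqrt D)$. Suppose that $C_\varphi$ has a point over $k(\sqrt3)$. Then there are an abelian surface $A/\overline k$ with an action of $\cO$, a lift $\rho:G_k\to\GL_2(\overline\Q_3)$ of $\rb$, and a class $\alpha\in\mathrm{Br}(k(\sqrt{-3D}))[2]$ with the following property. Over every finite extension $L$ of $k(\sqrt{-3D})$ that splits $\alpha$, the surface $A$ with its $\cO$-action has a model $A_L$, and $\rho|_{G_L}$ is a twist of $V_3A_L\otimes_{F_\la}\overline\Q_3$ by a character of finite order.
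\end{prop}

\begin{proof}
By Proposition \ref{quadric}, $Y^\circ_\varphi$ is birational to the Weil restriction of $C_\varphi$ from $k\otimes F$ to $k$, so it is $k$-rational. Choose a $k$-point outside the images of the fixed points of non-trivial elements of $\widehat\Gamma$. It gives a pair $(A,\eta)$ over $\overline k$ with $\mathrm{Aut}_\cO(A)=\cO^\times$, and $\cO$-linear isomorphisms $\mu_\sigma:{}^\sigma\!A\to A$ with $\mu_\sigma\circ\sigma\circ\eta=\eta\circ\varphi(\sigma)$ for $\sigma\in G_k$. After choosing a model over a finite extension, we may take $\mu_\sigma$ locally constant in $\sigma$ and equal to the identity on an open subgroup.

Let $r(\sigma)=\mu_\sigma\circ\sigma$ act on $T_3A\cong\cO_\la^2$. Then $r(\sigma)r(\tau)=c(\sigma,\tau)r(\sigma\tau)$ for a locally constant cocycle $c$ with values in $\cO^\times$. By Tate's theorem ([S], \S6), $H^2(G_k,\overline\Q^\times)=0$ for the trivial action. So $c$ is the coboundary of a locally constant function $\beta$, and $\rho=\beta^{-1}r$ is a continuous representation. Its image is compact, so the values of $\beta$ are $3$-adic units. Its reduction has projectivization $\varphi$. After a twist of finite order, $\rho$ lifts $\rb$.

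Fix an $\cO$-linear principal polarization $\theta$, and write $\mu_\sigma^*\theta=d(\sigma)\cdot{}^\sigma\theta$ with $d(\sigma)\in\ep^\Z$. The Weil pairing gives $\det r(\sigma)=d(\sigma)\chi(\sigma)$, where $\chi$ is the cyclotomic character. Modulo $\la$, the left side is the sign of $\varphi(\sigma)$. So if $\sigma$ fixes $\sqrt{-3D}$, then $d(\sigma)\equiv1\pmod\la$, and $d(\sigma)$ is an even power of $\ep$. For these $\sigma$ we can rescale $\mu_\sigma$ by a unit so that it preserves the polarization. The resulting cocycle has values $\pm1$; let $\alpha$ be its class. Over a field $L$ splitting $\alpha$, a change of signs turns the $\mu_\sigma$ into a descent datum for the polarized surface. This gives $A_L$. The action of $G_L$ on $T_3A_L$ differs from $\rho$ by a locally constant scalar function, which is necessarily a character.
\end{proof}

We can now prove Theorem \ref{main}. The field $K(\sqrt3)$ is totally imaginary and has even local degrees above $2$, so it splits $(-2,-1)=(-1,-1)$. It also splits $(-2,2)$ and $(-2,3)$. For $K=\Q(\sqrt{-2})$ or $\Q(\sqrt{-6})$ it contains $\sqrt{-2}$. This proves the last sentence of the theorem, and shows that (b) is a special case of (c). In the situation of (c), put $N=K(\sqrt{-3},\sqrt D)$. Three cases remain.

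\medskip
1) $\rb$ as in (c), absolutely irreducible on $G_N$:

By Lemma \ref{conic}, Proposition \ref{geo} applies and gives $A$, $\rho$ and $\alpha$. The field $L_1=K(\sqrt{-3D})$ is quadratic or biquadratic, so it is a CM field not containing $\zeta_5$. We have $L_1(\zeta_3)=N$, and $\rb|_{G_{L_1}}$ is decomposed generic by Lemma \ref{gen}. Choose a prime $q$ witnessing this, prime to the places where $\alpha$ ramifies.

Let $L$ be the compositum of $L_1$ with a field as in (D). We take this field split at $q$, linearly disjoint from the Galois closure of the field cut out by $\rb$ over $N(\zeta_5)$, and with completions large enough that $L$ splits $\alpha$. Then $L/K$ is a solvable CM extension. The representation $A_L[\la]$ is a twist of $\rb|_{G_L}$, so $A_L$ satisfies the hypotheses of Proposition \ref{lift} with $\ell=3$. Hence $\rho|_{G_L}$ is modular. By (C), so is $\rho$, and therefore so is $\rb$.

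\medskip
2) $\rb$ as in (c), absolutely reducible on $G_N$:

The extension $N/K$ is elementary abelian of degree dividing $4$. By Clifford theory, $\rb$ is induced from a character $\overline\psi$ of a quadratic extension $K'/K$ inside $N$. The field $K'$ is biquadratic, so $K'=KK''$ for a second imaginary quadratic field $K''$. Take a Hecke character of $K''$ with the infinity type of a CM elliptic curve, and compose it with the norm from $K'$. After a twist of finite order, its $3$-adic character $\psi$ lifts $\overline\psi$. The two extensions to $K'$ of an embedding of $K$ restrict to the two embeddings of $K''$. So the automorphic induction of this character to $K$ is cuspidal and regular algebraic of weight $0$. Thus $\mathrm{Ind}\,\psi$ is a modular lift of $\rb$.

\medskip
3) $\rb$ as in (a):

Since $\F_4^\times$ has odd order, we may twist so that $\det\rb=1$. Take $A/K$ as in (E). By Lemma \ref{gen}, applied to the field $K(\zeta_5)$, the representation $A[\sqrt5]$ is decomposed generic. Proposition \ref{lift} with $\ell=5$ shows that the two-dimensional $5$-adic representations of $A$ are modular. The $2$-adic ones belong to the same compatible system, so they are modular too. Hence so is $\rb\cong A[2]$. This completes the proof. \qed

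\section{An example}

The polynomial
$$x^4-x^3-7x^2+2x+9$$
has discriminant $163^2$. It has no rational root and factors as $(x+1)(x^3+x+1)$ modulo $2$, so its Galois group is $A_4$. It is negative at $x=2$ and has positive discriminant, so its splitting field is totally real. The obstruction to lifting $G_\Q\to A_4$ to $\SL_2(\F_3)$ vanishes locally away from $163$, and hence vanishes by reciprocity. We obtain a surjection $\rb:G_\Q\to\SL_2(\F_3)$.

This representation is even, so it comes from no holomorphic modular form. The group $\SL_2(\F_3)$ has no subgroup of index two, so $\rb$ stays surjective on $G_K$ for every imaginary quadratic field $K$. By Theorem \ref{main}, over every such $K$ it comes from a Bianchi cusp form of weight two.

Remark: For $K\ne\Q(\sqrt{-3})$ the results on elliptic curves in [AKT], [CN] and [O] do not apply to any twist of $\rb|_{G_K}$. For $K=\Q(\sqrt{-7})$ the conic $C_\varphi$ has no $K$-point, so the construction of [FLR] is not available either.

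\section{Generalization}

Lemma \ref{conic} and Proposition \ref{geo} hold over every number field and for every determinant. They give geometric lifts also where we cannot prove modularity.

\begin{teo}
Let $k$ be a number field and $\rb:G_k\to\GL_2(\F_3)$ a continuous representation. Suppose that $k$ contains $\sqrt{-2}$ or $\sqrt{-6}$, or that $k$ is totally imaginary and $\det\rb=1$. Then $\rb$ has a lift to $\GL_2(\overline\Q_3)$ which agrees, on an open subgroup, with the $\la$-adic representation of an abelian surface with real multiplication by $\Z[\sqrt3]$.
\end{teo}

In cases 1) and 3) of Section 2, the assumption that the CM field $K$ is quadratic served only to exclude $\zeta_5$ and to apply Lemma \ref{gen}. Over a Galois extension of $\Q$, a mod $5$ representation whose image contains $\SL_2(\F_5)$ is decomposed generic ([AN], Lemma 2.3). The same arguments therefore prove:

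\begin{teo}
Let $K$ be an imaginary CM field.
\begin{itemize}
\item[(a)] If $K/\Q$ is Galois and $\zeta_5\notin K$, every absolutely irreducible representation $G_K\to\GL_2(\F_4)$ is modular.
\item[(b)] Let $\rb:G_K\to\GL_2(\overline\F_3)$ have projectivization $\varphi:G_K\to\PGL_2(\F_3)$, whose sign cuts out $K(\sqrt D)$ with $D\in\Q^\times$. Put $L_1=K(\sqrt{-3D})$. Suppose that $C_\varphi$ has a point over $K(\sqrt3)$, that $\zeta_5\notin L_1$, and that $\rb$ is decomposed generic on $G_{L_1}$ and irreducible on $G_{L_1(\zeta_3)}$. Then $\rb$ is modular.
\end{itemize}
\end{teo}

Final remark: We do not control the level of the forms obtained, and we do not settle Serre's conjecture for all of $\GL_2(\F_3)$. If $(-2,-D)$ does not split over $K(\sqrt3)$, then by Proposition \ref{quadric} and the Lang--Nishimura lemma the surface $Y_\varphi$ has no $K$-point. If $D$ cannot be taken in $\Q$, then $K(\sqrt{-3D})$ is not a CM field and Proposition \ref{lift} is not available.

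\section{Bibliography}

\noindent [ACC] Allen, P., Calegari, F., Caraiani, A., Gee, T., Helm, D., Le Hung, B., Newton, J., Scholze, P., Taylor, R. and Thorne, J. ``Potential automorphy over CM fields'', Ann. of Math. 197 (2023)

\medskip\noindent [AKT] Allen, P., Khare, C. and Thorne, J. ``Modularity of $\GL_2(\F_p)$-representations over CM fields'', arXiv:1910.12986

\medskip\noindent [AN] Allen, P. and Newton, J. ``Monodromy for some rank two Galois representations over CM fields'', Doc. Math. 25 (2020)

\medskip\noindent [BFS] Bruin, N., Flynn, E. V. and Shnidman, A. ``Genus two curves with full $\sqrt3$-level structure and Tate--Shafarevich groups'', arXiv:2102.04319

\medskip\noindent [CD] Combes, L. and Damm-Johnsen, H. ``Lifting ethereal Bianchi modular forms'', arXiv:2610.07445

\medskip\noindent [CHT] Clozel, L., Harris, M. and Taylor, R. ``Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations'', Publ. Math. IH\'ES 108 (2008)

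\medskip\noindent [CN] Caraiani, A. and Newton, J. ``On the modularity of elliptic curves over imaginary quadratic fields'', arXiv:2301.10509

\medskip\noindent [D] Dieulefait, L. ``Modularity of abelian surfaces with quaternionic multiplication'', Math. Res. Lett. 10 (2003)

\medskip\noindent [ES] Ellenberg, J. and Skinner, C. ``On the modularity of $\Q$-curves'', Duke Math. J. 109 (2001)

\medskip\noindent [F] Figueiredo, L. M. ``Serre's conjecture for imaginary quadratic fields'', Compositio Math. 118 (1999)

\medskip\noindent [FLR] Fern\'andez, J., Lario, J.-C. and Rio, A. ``Octahedral Galois representations arising from $\Q$-curves of degree $2$'', Canad. J. Math. 54 (2002)

\medskip\noindent [G] van der Geer, G. ``Hilbert modular surfaces'', Springer (1988)

\medskip\noindent [O] OpenAI, ``Modularity of elliptic curves over imaginary quadratic fields'', preprint, github.com/openai/math (2026)

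\medskip\noindent [R] Ribet, K. ``Abelian varieties over $\Q$ and modular forms'', in Algebra and Topology 1992, KAIST (1992)

\medskip\noindent [S] Serre, J.-P. ``Modular forms of weight one and Galois representations'', in Algebraic Number Fields, Academic Press (1977)

\medskip\noindent [SBT] Shepherd-Barron, N. and Taylor, R. ``Mod $2$ and mod $5$ icosahedral representations'', J. Amer. Math. Soc. 10 (1997)

\end{document}
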